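# Optimal Sampling Correctors for Monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sampling corrector for monotonicity has access to a distribution on $[n]$ that is $\varepsilon$-close to monotone, and must produce samples from a monotone distribution within distance $O(\varepsilon)$ of it. Canonne, Gouleakis and Rubinfeld showed that, with access to the cumulative distribution function, $m$ samples can be corrected with $O(\sqrt{m\log n/\varepsilon})$ expected queries. We show that the optimal bound in their model is
$$\Theta\big(\min\{m,\ m^{1/3}\log^{2/3}n,\ (\log n)/\varepsilon\}\big).$$
In particular, a constant expected number of queries per sample suffices.

We also answer their question of whether correcting can beat learning when only samples are available. One corrected sample costs $\Theta(\log n/\varepsilon^2)$ input samples in expectation, and $\Theta\big(\log n/(\varepsilon^3\log(1/\varepsilon))\big)$ in the worst case. Learning costs $\Theta(\log n/\varepsilon^3)$. Our correctors never fail. The lower bounds hold for all small $\varepsilon$ and $n\ge\varepsilon^{-3}$.

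## 1 Introduction

A program that consumes random data often relies on the shape of the underlying distribution, for instance on the probabilities being non-increasing. A slightly faulty source can destroy this shape. One remedy is to learn the source, repair the hypothesis, and sample from it. Canonne, Gouleakis and Rubinfeld [CGR18] proposed repairing samples as they are requested, and asked when this is cheaper than learning. Their central example is monotonicity. We determine the cost of correcting it under both types of access they study.

### 1.1 Our model

The input $D$ is a distribution on $[n]$ within total variation distance $\varepsilon$ of a monotone (non-increasing) one. A corrector outputs independent draws from a monotone $\tilde D$ within distance $\varepsilon_1=O(\varepsilon)$ of $D$. It can always sample from $D$. In the *Dual* model it can also query the probability mass function, and in the stronger *Cumulative Dual* model it can query the cumulative distribution function (cdf) [CR14]. Formal definitions are in Section 3.

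### 1.2 Our results

**A constant number of queries.** The main corrector of [CGR18, Section 6.3] works in the Cumulative Dual model, has $\varepsilon_1=26\varepsilon$, and makes $O(\sqrt{m\log n/\varepsilon})$ expected queries for $m$ outputs. Theorem 4.1 achieves $\varepsilon_1=2\varepsilon$ with $O(1)$ expected queries per output. It needs only Dual access, keeps no state, and does not know $\varepsilon$. Its output distribution is at least as close as $D$ to every monotone distribution, including the uncorrupted one.

**The cost of a batch.** Large batches can be produced with fewer queries than outputs. Theorems 5.1 and 7.1 show that the Cumulative Dual complexity is $\Theta(\min\{m,m^{1/3}\log^{2/3}n,(\log n)/\varepsilon\})$. The earlier bound is the geometric mean of the first and last terms, and beats learning for $m=o(\log n/\varepsilon)$. The true range is $m=o(\log n/\varepsilon^3)$.

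**Can samples alone beat learning?** It is asked in [CGR18, Section 1.3] whether one corrected sample can be obtained from $o(\log n/\varepsilon^3)$ samples. Theorems 6.1, 6.2 and 7.2 give the exact savings: a factor $\Theta(1/\varepsilon)$ in expectation, and a factor $\Theta(\log(1/\varepsilon))$ in the worst case. The lower bounds apply even to algorithms that only reduce the distance to monotonicity from $\varepsilon$ to $\varepsilon/50$.

### 1.3 Open problems

**Closeness.** Can the factor 2 in Theorem 4.1 be lowered to $1+\gamma$ with $O_\gamma(1)$ queries?

**Other resources.** We count only oracle calls. We have not tried to optimize running time or the use of extra random bits.

### 1.4 Previous work

We know of no improvement on the bounds of [CGR18]. With samples only, that paper gives a corrector based on Birgé's learner [Bir87], and a constant-sample corrector for $\varepsilon=O(\varepsilon_1^3/\log^2 n)$. It also reports P. Valiant's observation that a logarithmic dependence on $n$ is needed when $\varepsilon=\omega(1/\log n)$.

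Local filters for monotone *functions* are studied in [ACCL08, SS10, LV23]. The closest to our work is that of Gergatsouli, Lucier and Tzamos [GLT20], who show that clipping a function at random pivots preserves its mean in expectation and costs logarithmically many queries per point. The random search in Section 4 is their filter applied to a set. What we add is its conversion into a sampler, the distance guarantee, and a recursion that makes the cost constant. Chewi et al. [CGL+21] study rejection sampling from unnormalized distributions that are already monotone.

We also borrow several general tools:

- the squeeze method [Dev86];
- nested random envelopes, as used for Bernoulli factories [NP05, ŁKPR11];
- Poisson acceptance tests [BPR06];
- adaptive dyadic partitions [BS67];
- unbiased estimation of polynomial approximants, and the dual lower-bound method [LNS99, CL11].

## 2 Preliminaries

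Let $\mathcal M$ be the set of monotone distributions on $[n]$, where $n\ge2$, and let $d_{TV}$ be half the $\ell_1$ distance. We write $A\lesssim B$ for $A=O(B)$, and $|\cdot|$ for cardinality or Lebesgue measure. In upper bounds with $\varepsilon_1=O(\varepsilon)$ we may assume that $\varepsilon$ is below any fixed constant, since otherwise the corrector can always output 1.

**Densities and cells.** Put $L=\lceil\log n\rceil+1$. We identify $D$ with the density $f(x)=D(\lceil x\rceil)$ on $(0,2^{L-1}]$, which is zero beyond $n$. Oracles for $f$ are simulated with constant overhead. Let $\mu$ be the density of a closest monotone distribution, so that $\|f-\mu\|_1\le2\varepsilon$.

The $L$ *blocks* are $(0,1],(1,2],(2,4],\dots$. Cutting every block into $2^j$ equal parts gives the *cells of level $j$*. Adjacent cells of one level have lengths within a factor 2. We write $f_J$ for the average of $f$ on $J$, and $D(J)=|J|f_J$.

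**Rounding.** Let $g\ge0$ be non-increasing. Draw $x$ from $g/\|g\|_1$, and output $\lceil x\rceil$ if $x\le n$ and 1 otherwise. The resulting distribution is monotone and within total variation distance $\|g-f\|_1$ of $D$. It therefore suffices to sample proportionally to a non-increasing $g$ with $\|g-f\|_1\lesssim\varepsilon$.

**Rearranging and clipping.** For $v\ge0$, let $v^*$ be the non-increasing function with $|\{v^*>t\}|=|\{v>t\}|$ for all $t$. This operation preserves order and integrals. Integrating over $t$ gives
$$\|(v^*-w^*)_+\|_1\le\|(v-w)_+\|_1.\tag{1}$$
For $\ell\le u$, let $\operatorname{clip}(v;\ell,u)=\min\{\max\{v,\ell\},u\}$. It is non-decreasing in each argument and 1-Lipschitz in $v$.

**Flattening.** Put $r=\lceil\log(1/\varepsilon)\rceil$, and let $\Psi$ replace a function by its averages on the cells of level $r$. As in [Bir87], telescoping within each block gives $\|\mu-\Psi\mu\|_1\le\sum_{b\ge0}2^{b-r}\mu(2^b)\le2\varepsilon$. Since $\Psi$ is an $L_1$ contraction, (1) shows that $f^\circ=(\Psi f)^*$ satisfies
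$$\|f^\circ-\mu\|_1\le4\varepsilon.\tag{2}$$

## 3 Our model: definitions

**Definition 3.1.** An algorithm with $m$ outputs is an *exact $(\varepsilon,\varepsilon_1)$-corrector* if, whenever $d_{TV}(D,\mathcal M)\le\varepsilon$, its outputs have law $\tilde D^{\otimes m}$ for some $\tilde D\in\mathcal M$ with $d_{TV}(D,\tilde D)\le\varepsilon_1$.

**Definition 3.2.** It is a corrector *with failure probability $\delta$* if the law of its outputs is within total variation distance $\delta$ of a mixture of such laws.

Our upper bounds meet the first definition, and our lower bounds apply to the second. A sample counts as one oracle call, and complexities are maximized over the inputs satisfying the promise. Computation with real numbers and internal randomness are free.

## 4 Correcting with a constant number of queries

**Theorem 4.1.** There is an algorithm in the Dual model which, on every input $D$, makes $O(1)$ expected oracle calls and outputs a draw from a monotone distribution $\tilde D$ such that
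$$d_{TV}(\tilde D,M)\le d_{TV}(D,M)\qquad\text{for all }M\in\mathcal M.$$
In particular, $d_{TV}(\tilde D,D)\le2\,d_{TV}(D,\mathcal M)$.

### 4.1 Overview and algorithm

A distribution is monotone exactly when each set $\{y:D(y)>t\}$ is a prefix. We repair these sets separately, by moving points to the left.

**Random search.** Given $A\subseteq[N]$, start from the integer interval $(a,b]=(0,N]$. While $a<b$, take a *step*: choose a uniform pivot $z\in(a,b]$, then set $a=z$ if $z\in A$ and $b=z-1$ otherwise. Let $\theta$ be the final value of $a$.

Each $x\in A$ eventually leaves the interval. If this is caused by a pivot $z\ge x$ in $A$, put $\operatorname{move}(x)=x$. If it is caused by a pivot $z<x$ outside $A$, put $\operatorname{move}(x)=z$.

With probability at least $1/2$, a pivot shrinks the interval to at most $3/4$ of its size, whatever the answer. So the expected number of steps at sizes in any range $(3v/4,v]$ is at most 2. Hence there is an absolute constant $c_0\ge1$ such that, from any state, the sizes $\ell_s$ at the remaining steps satisfy
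$$\mathbb E\sum_s\min\Big\{\sqrt{\ell_s/w},\sqrt{w/\ell_s}\Big\}\le c_0\qquad\text{for all }w>0.\tag{3}$$

**Stages.** A single search on $[n]$ could spend $\log n$ steps reaching the scale of $x$, so we work from left to right. Let $R=\lceil4c_0^2\rceil$, let $n_j=R^j$ for $j\ge0$, and put $n_{-1}=\theta_{-1}=0$. Given $S\subseteq[n]$, let $S_j=S\cap(n_{j-1},n_j]$. *Stage $j$* is the random search on $[\theta_{j-1}]\cup S_j\subseteq[n_j]$. It defines $\theta_j$ and $\operatorname{move}_j$.

**Sampling procedure.**

1. Draw $x\sim D$ and a uniform $t\in(0,D(x))$. Let $S=\{y:D(y)>t\}$.
2. Output $\operatorname{move}_j(x)$, where $x\in S_j$.

The stages are run lazily, each remembering its interval. Stage $j$ is advanced until $x$ leaves. In any stage $i$, a pivot $z>n_{i-1}$ costs at most one query. For a pivot $z\le n_{i-1}$, we decide whether $z\le\theta_{i-1}$ by advancing stage $i-1$ until $z$ is outside its interval.

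### 4.2 Analysis

**Lemma 4.2.** In a random search, $\sum_{x\in A}\Pr[\operatorname{move}(x)=y]=\Pr[\theta\ge y]$ for every $y\ge1$.

*Proof.* Condition on a step whose interval $I$ contains $y$, and let $p=|\{z\in I\cap A:z\ge y\}|/|I|$. This step makes $a\ge y$ with probability $p$.

If $y\in A$, only $y$ can be sent to $y$, and this happens on exactly that event. If $y\notin A$, the pivot equals $y$ with probability $1/|I|$, and then $p|I|$ points are sent to $y$. In both cases the expected number of points sent to $y$ is $p$. Steps with $y\notin I$ send nothing to $y$. Sum over the steps. ∎

**Lemma 4.3.** For every $S$, the expected costs of Step 2, summed over $x\in S$, total $O(|S|)$.

*Proof.* We first show by induction that, from any state, a step of stage $j$ on an interval of size $\ell$ has expected cost at most $2\sqrt{n_j/\ell}$. This is clear for $j=0$.

For $j\ge1$, let $\ell_s$ be the sizes at the remaining steps of stage $j-1$, were it run to completion. That run is independent of the new pivot. Its $s$-th step is executed only if its interval contains the pivot, which has probability at most $\min\{1,\ell_s/\ell\}$. By (3), the cost is at most
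$$1+\mathbb E\sum_s\min\{1,\ell_s/\ell\}\cdot2\sqrt{n_{j-1}/\ell_s}\le1+2c_0\sqrt{n_{j-1}/\ell}\le2\sqrt{n_j/\ell}.$$

Now fix $j\ge1$, and let $I_s$ be the intervals of stage $j$. The total cost for the points of $S_j$ is at most
$$2\,\mathbb E\sum_s|S_j\cap I_s|\sqrt{n_j/|I_s|}.$$
There are $O(1)$ expected steps with $|I_s|\ge n_{j-1}/2$, and they contribute $O(|S_j|)$.

Any other step contributes only if the left endpoint has passed $n_{j-1}/2$. Summing Lemma 4.2 over $y$ gives $\mathbb E\theta_j=|S\cap[n_j]|$. By Markov's inequality, the endpoint passes $n_{j-1}/2$ with probability $O(\min\{1,|S|/n_j\})$. From that moment on, use $|S_j\cap I_s|\le\min\{w,|I_s|\}$ with $w=\min\{|S|,n_j\}$. By (3), the remaining sum has expectation $O(\sqrt{n_jw})$.

These steps therefore contribute $O(n_j)$ if $n_j\le|S|$, and $O(|S|^{3/2}n_j^{-1/2})$ otherwise. Both geometric series sum to $O(|S|)$. Stage 0 costs at most $|S_0|$. ∎

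*Proof of Theorem 4.1.* Let $\pi_S(y)=\sum_j\sum_{x\in S_j}\Pr[\operatorname{move}_j(x)=y]$. Stage $j$ does not move the points of $[\theta_{j-1}]$. By Lemma 4.2, the inner sum is thus $\Pr[\theta_j\ge y]-\Pr[\theta_{j-1}\ge y]$. Telescoping shows that $\pi_S$ is non-increasing and at most 1. Its sum is $|S|$.

Points never move right, so $\sum_{y>i}\pi_S(y)\le|S\setminus[i]|$ for all $i\ge0$. It follows that $\sum_{y\le i}(1-\pi_S(y))\le|[i]\setminus S|$, and hence $\|\pi_S-\mathbf 1_{[i]}\|_1\le|S\triangle[i]|$.

The pair $(x,t)$ has density $\mathbf 1[D(x)>t]$. So $\tilde D=\int_0^1\pi_{\{D>t\}}\,dt$, which is monotone. For $M\in\mathcal M$,
$$\|\tilde D-M\|_1\le\int_0^1|\{D>t\}\triangle\{M>t\}|\,dt=\|D-M\|_1.$$
By Lemma 4.3, the expected cost is $2+O(\int_0^1|\{D>t\}|\,dt)=O(1)$. ∎

## 5 Correcting a batch with Cumulative Dual access

**Theorem 5.1.** In the Cumulative Dual model there is an exact $(\varepsilon,O(\varepsilon))$-corrector with $m$ outputs and expected complexity $O(\min\{m,\ m^{1/3}\log^{2/3}n,\ (\log n)/\varepsilon\})$.

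### 5.1 Overview and discussion

The first bound follows from Theorem 4.1. For the last, query all cells of level $r$ and sample from $f^\circ$. It remains to achieve $O(L+m^{1/3}L^{2/3})$, which gives the middle bound for $m\ge L$.

We first define a corrected density that can be refined locally. We then refine it until a Poisson process can be sampled on each piece with $O(1)$ queries, however many points it contains.

### 5.2 A coarse-to-fine search

Fix a *height* $t\in(0,1)$. The following search approximates $\theta(t)=|\{\mu>t\}|$. To *test* a cell $J$ is to ask whether $f_J>t$.

Let $W_{-1}$ be the whole domain. For $j=0,1,\dots$, test the cells of level $j$ in $W_{j-1}$. Let $y_j(t)$ be the right endpoint of the last cell that tests positive, or the left endpoint of $W_{j-1}$ if there is none. Let $W_j$ be the closed interval extending two cells of level $j$ on each side of $y_j(t)$, truncated to the domain.

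Each level $j\ge1$ makes at most eight tests. All later points $y_{j'}(t)$ lie within $2+1+\frac12+\dots=4$ cells of level $j$ from $y_j(t)$. For use in Section 6, we allow erroneous answers.

**Lemma 5.2.** Suppose that, at height $t$, cell $J$ is tested and answered wrongly with probability at most $e_J(t)$. Then for every $d\ge0$,
$$\int_0^1\mathbb E|y_d(t)-\theta(t)|\,dt\lesssim\|f-\mu\|_1+2^{-d}+\sum_{J\text{ of level}\le d}|J|\int_0^1e_J(t)\,dt.$$

*Proof.* If $\theta(t)\in W_d$, the error is $O(2^{-d}(1+\theta(t)))$, which integrates to $O(2^{-d})$. Otherwise let $j$ be the first level with $\theta(t)\notin W_j$. We blame a tested cell $J$ of level $j$.

- If $\theta(t)$ is left of $W_j$, blame the cell ending at $y_j$. It tested positive.
- If $\theta(t)$ is right of $W_j$ and $j\ge1$, blame the cell starting at $y_j$. It tested negative.
- If $\theta(t)$ is right of $W_0$ and $j=0$, blame the last block contained in $(0,\theta(t))$. It tested negative.

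In each case $|y_d(t)-\theta(t)|\lesssim|J|$. Wrong answers on blamed cells give the last term of the bound. Assume from now on that the answer was correct.

If $j=0$, then $t$ lies between $f_J$ and $\mu_J$. These heights contribute $O(\sum_{J\text{ block}}|J||f_J-\mu_J|)=O(\|f-\mu\|_1)$.

If $j\ge1$, both $J$ and $\theta(t)$ lie in $W_{j-1}$, with a full cell between them. Their distance is thus in $[|J|/2,2^8|J|]$. Consider the case where $\theta(t)$ is on the left. Let $T_J$ be the set of $t<f_J$ for which $\theta(t)$ is left of $J$ at such a distance. We must bound $\sum_J|J||T_J|$.

Restrict to cells with $T_J\ne\emptyset$ whose levels lie in one residue class modulo 10. If $J'\subsetneq J$ are two of them, with $t'\in T_{J'}$ and $t\in T_J$, then
$$\theta(t')\ge\inf J-|J|/4>\theta(t),$$
so $t'<t$. Hence the rectangles $J\times T_J$ are disjoint.

Let $J$ be a maximal cell of the family. For every $J'\subseteq J$ in the family, $J'\times T_{J'}$ lies in $\{(x,t):x\in J,\ \mu(x)\le t<f_J\}$. Since $T_J\neq\emptyset$, we have $\mu<f_J$ on $J$, so this region has area $\int_J(f-\mu)$. Summing over maximal cells and residue classes gives at most $10\|f-\mu\|_1$.

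The case where $\theta(t)$ is on the right is symmetric, with the region $f_J\le t<\mu(x)$. ∎

In the rest of this section, tests are answered correctly using the cdf. Put
$$y(t)=\lim_jy_j(t),\qquad g(x)=|\{t\in(0,1):y(t)\ge x\}|.$$
Then $g$ is non-increasing. By Lemma 5.2 and Fatou's lemma, $\|g-\mu\|_1\le\int_0^1|y-\theta|\lesssim\varepsilon$.

### 5.3 Preliminary steps

For a cell $I$ of level $j$, let $H_I$ be the set of heights for which $y_j(t)$ is at most four cells away from $I$. Let $\ell_I$ be the measure of the heights for which $y_j(t)$ is further right, and let $u_I=\ell_I+|H_I|$. For $x\in I$,
$$g(x)=\ell_I+|\{t\in H_I:y(t)\ge x\}|.\tag{4}$$

A point $y_j(t)$ at least five cells from $I$ yields a point $y_{j+1}(t)$ at least six finer cells from $I$, on the same side. So a child $I'$ of $I$ has $H_{I'}\subseteq H_I$ and $u_{I'}\le u_I$. Advancing the searches of all $t\in H_I$ by one level needs the averages of only $O(1)$ cells. Thus the data of both children can be computed from those of $I$ with $O(1)$ queries.

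Start from the blocks, at cost $O(L)$, and keep splitting every cell for which
$$m|I|\big(\sqrt{u_I}-\sqrt{\ell_I}\big)^2>1.$$
Call the resulting cells *leaves*.

**Claim 5.3.** The numbers of leaves and of queries are $O(L+m^{1/3}L^{2/3})$.

*Proof.* If $I'$ is at least ten cells to the right of $I$, then $u_{I'}\le\ell_I$. So the sum of $\sqrt{u_I}-\sqrt{\ell_I}$ over the level-$j$ cells of a block $B$ is at most $10\sqrt{u_B}$. At most $\min\{2^j,10\sqrt{m|B|u_B2^{-j}}\}$ of these cells are split. Summing over $j$ gives $O((m|B|u_B)^{1/3})$. Also,
$$\sum_B|B|u_B\lesssim\int_0^1(1+y_0(t))\,dt\le1+\sum_B2|B|f_B=3.$$
Hölder's inequality finishes the proof. ∎

### 5.4 Sampling steps

**Lemma 5.4.** On any leaf $I$, a Poisson process of intensity $mg$ can be sampled exactly with $O(1)$ expected queries.

*Proof.* Rescale $I$ to $(0,1]$. Let $Y$ be $y(t)$ clipped to this interval, for a uniform $t\in H_I$, and let $p(x)=\Pr[Y\ge x]$. By (4), the intensity is $a+bp(x)$, where $a=m|I|\ell_I$ and $b=m|I||H_I|$. We may assume $b>0$. Since $I$ is a leaf, $b\le2\sqrt a+1$.

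We evaluate independent copies of $Y$ lazily. After $s$ further levels, costing $O(1)$ queries each, a copy is confined to an interval $V_s$ of length $O(2^{-s})$.

If $a\le1$, take a Poisson process of rate $a$ and another of rate $b\le3$. Keep each point $x$ of the second if a fresh $Y$ is at least $x$. Each such point costs $O(\sum_s\Pr[x\in V_s])=O(1)$.

Suppose $a>1$, and put $\eta=b/a\le3/\sqrt a$. Let $\Pi$ be a Poisson process of rate $a$, and set
$$F(y)=|\Pi\cap(0,y]|-ay,\qquad K=\sup_y|F(y)|.$$
Relative to the law of $\Pi$, the desired process has density
$$e^{-b\int p}\prod_{x\in\Pi}(1+\eta p(x))=e^{\eta K}\cdot e^{-\eta(K-\mathbb E_YF(Y))}\cdot\prod_{x\in\Pi}(1+\eta p(x))e^{-\eta p(x)}.\tag{5}$$
Doob's inequality gives $\mathbb Ee^{2\eta K}\le4\sum_\pm\exp(a(e^{\pm2\eta}-1\mp2\eta))=O(1)$.

Propose $\Pi$ from its law tilted by $e^{\eta K}$, which takes no queries. Accept it if both of the following checks pass, and otherwise start again.

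1. Draw $\mathrm{Poi}(2\eta K)$ independent pairs $(Y,U)$, with $U$ uniform in $[-K,K]$. Require $U\le F(Y)$ for all of them.
2. For each $x\in\Pi$, draw $\mathrm{Poi}(\eta)$ copies of $Y$. Require that at most one is at least $x$.

The checks pass with probabilities equal to the last two factors of (5). So an accepted proposal has the right law, and the expected number of rounds is $\mathbb Ee^{\eta K}=O(1)$.

In the first check, a pair is undecided after $s$ levels with probability at most $\operatorname{osc}(F;V_s)/(2K)$, where osc denotes supremum minus infimum. In the second, queries are needed for $x$ only if at least two copies were drawn. The expected number of copies examined for $x$ is therefore at most $\eta^2$. Given $\Pi$, the expected cost of a round is at most a constant times
$$\sum_s\mathbb E_{V_s}\big[\eta\operatorname{osc}(F;V_s)+\eta^2|\Pi\cap V_s|\big].$$
The intervals $V_s$ are independent of $\Pi$. Under the untilted law, Doob's inequality bounds the $L_2$ norm of the $s$-th term by $O(\eta\sqrt{a2^{-s}}+\eta^2a2^{-s})=O(2^{-s/2})$. By Cauchy–Schwarz, the expected cost under the tilted law is $O(1)$. ∎

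*Proof of Theorem 5.1.* The union over the leaves is a Poisson process of intensity $mg$. Listed in random order, its points are independent draws from $g/\|g\|_1$. Generate independent copies until $m$ points are available, and round the first $m$. Since $\|g\|_1\ge1/2$, the expected number of copies is $O(1)$. Claim 5.3, Lemma 5.4 and Wald's identity give the bound. ∎

## 6 Correcting with samples only

In this section, $k=L2^r=\Theta(\log n/\varepsilon)$ is the number of cells of level $r$. An *empirical histogram* is the density, constant on these cells, that gives each its empirical mass.

### 6.1 Expected sample complexity

**Theorem 6.1.** There is an exact $(\varepsilon,O(\varepsilon))$-corrector with one output that uses $O(\log n/\varepsilon^2)$ samples in expectation.

*Proof.* We build increasingly accurate envelopes for $f^\circ$, and pay for each only when the previous ones fail to decide a rejection step.

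Let $w$ be the histogram giving mass $1/k$ to each cell. For $0\le j\le r$, put $\eta_j=2^{-j}$, and let $\hat f_j$ be the empirical histogram of $q_j=\lceil k4^j2^{3(r-j)/4}\rceil$ fresh samples. Define
$$\ell_j=\big((\hat f_j-\eta_j(\hat f_j+w))_+\big)^*,\qquad u_j=\big(\hat f_j+\eta_j(\hat f_j+w)\big)^*.$$
Then $\ell_j\le u_j$, $\|u_j-\ell_j\|_1\le4\eta_j$ and $\|u_0\|_1=3$.

Let $e_j=\int\operatorname{dist}(f^\circ(x),[\ell_j(x),u_j(x)])\,dx$. For a cell of true mass $p$ and empirical mass $\hat p$, write $P=p+1/k$. By (1),
$$e_j\le\sum_{\text{cells}}(2|\hat p-p|-\eta_jP)_+\le\sum_{\text{cells}}\frac{16(\hat p-p)^4}{(\eta_jP)^3}.$$
We have $\mathbb E(\hat p-p)^4\le3p^2/q_j^2+p/q_j^3\le4P^2/q_j^2$. Hence $\mathbb Ee_j\lesssim k^2/(\eta_j^3q_j^2)\le2^{-r}2^{-(r-j)/2}$.

Make the envelopes nested. Put $\ell'_0=\ell_0$ and $u'_0=u_0$, and obtain $\ell'_j,u'_j$ by clipping $\ell_j,u_j$ to $[\ell'_{j-1},u'_{j-1}]$. These functions are non-increasing, and $\|u'_j-\ell'_j\|_1\le4\eta_j$. Since clipping is 1-Lipschitz, step $j$ increases the integrated distance from $f^\circ$ to the envelope by at most $e_j$. So the non-increasing function $g=\mathbb E\ell'_r$ satisfies
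$$\|g-f^\circ\|_1\le4\eta_r+\sum_j\mathbb Ee_j\lesssim\varepsilon.$$

A trial computes $u_0$, draws $(x,t)$ uniformly under its graph, and accepts $x$ if $t<\ell'_r(x)$. Repeat independent trials until one accepts. A trial accepts $x$ with density $g(x)/3$, so the accepted point has density $g/\|g\|_1$ and the expected number of trials is $O(1)$.

A trial needs the $(j+1)$-st envelope only if $\ell'_j(x)\le t<u'_j(x)$, which has probability $O(\eta_j)$. Its expected cost is $O(\sum_j\eta_jq_j)=O(k2^r)$. ∎

### 6.2 Worst-case sample complexity

**Theorem 6.2.** For $\varepsilon\le1/2$, there is an exact $(\varepsilon,O(\varepsilon))$-corrector with one output that always uses $O\big(\log n/(\varepsilon^3\log(1/\varepsilon))\big)$ samples.

We imagine running the search of Section 5.2 with tests that are sharper than our samples can implement. Their acceptance probabilities have unbiased signed estimators, and a narrow envelope keeps the resulting density estimate nonnegative. The tests come from the next lemma, proved in Appendix A.

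**Lemma 6.3.** There is an absolute constant $C_1$ with the following property. For every odd $\kappa\ge1$ and integer $s\ge1$, there is a function $\chi(P,\tau)\in[0,1]$, defined for $P\in[0,1]$ and $\tau>0$, such that:

1. $\int_0^\infty|\chi(P,\tau)-\mathbf 1[P>\tau]|\,d\tau\lesssim\sqrt{P/s}/\kappa+1/s$.
2. Given $\tau$ and $4\kappa s$ Bernoulli$(P)$ draws, one can compute an unbiased estimator $\hat\chi$ of $\chi(P,\tau)$ with $|\hat\chi|+|1-\hat\chi|\le C_1^{\kappa-1}$.

For $\kappa=1$, $\chi(P,\tau)=\Pr[\mathrm{Bin}(s,P)>s\tau]$.

*Proof of Theorem 6.2.* Let $\Lambda=c\log(1/\varepsilon)$ for a small constant $c$, and let $q=\lceil k/(\varepsilon^2\Lambda)\rceil$. For $0\le j\le r$, put $\gamma_j=2^{-(r-j)/4}$. Let $\kappa_j$ be the largest odd integer at most $\max\{1,\gamma_j\Lambda\}$, and let $s_j=\lceil\gamma_jq/\kappa_j\rceil$. As $\varepsilon$ is small, $\Lambda\ge1$ and $\kappa_0=1$.

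**The ideal search.** Answer the tests of level 0 using empirical masses from one batch of $s_0$ samples. At level $j\ge1$, let a cell $J$ test positive independently with probability $\chi(D(J),t|J|)$, using parameters $\kappa_j,s_j$. Put $\pi_t(x)=\Pr[y_r(t)\ge x]$, and $\pi_t=0$ for $t\ge1$.

Level $j$ has $k\gamma_j^4$ cells, and $s_j\kappa_j^2\ge\gamma_j^2q\Lambda/3$. By Lemma 6.3 and Cauchy–Schwarz, its contribution to the last term of Lemma 5.2 is
$$\lesssim\sqrt{\frac{k\gamma_j^4}{s_j\kappa_j^2}}+\frac{k\gamma_j^4}{s_j}\lesssim\gamma_j\varepsilon+\gamma_j^3\varepsilon^2\Lambda^2\lesssim\gamma_j\varepsilon.$$
Therefore
$$\int_0^\infty\|\pi_t-\mathbf 1_{\{\mu>t\}}\|_1\,dt\lesssim\varepsilon.\tag{6}$$

**Estimating it.** Run level 0 as described. For each $j\ge1$, give each of the eight test positions its own batch of $4\kappa_js_j$ samples, shared by all heights and all branches of the search. This uses $O(q)$ samples in total.

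Weight each path of the decision tree by the product of its factors $\hat\chi$ or $1-\hat\chi$. Let $\hat\pi_t(x)$ be the total weight of the paths with $y_r\ge x$, and put $\hat\pi_t=0$ for $t\ge1$. A path uses each batch at most once, so $\mathbb E\hat\pi_t=\pi_t$. For small enough $c$,
$$|\hat\pi_t(x)|\le C_1^{8\sum_j(\kappa_j-1)}\le C_1^{O(\Lambda)}\le\varepsilon^{-1/4}.$$

**The envelope.** Let $a$ be the rearrangement of an empirical histogram of $q$ further samples. Put $\ell=(1-\sqrt\varepsilon)a$ and $u=(1+\sqrt\varepsilon)a$. By (1), the expected integrated distance from $f^\circ$ to $[\ell,u]$ is at most
$$\sum_{\text{cells}}\mathbb E(2|\hat p-p|-\sqrt\varepsilon\,p)_+\le\sum_{p>0}\frac{\operatorname{Var}\hat p}{\sqrt\varepsilon\,p}\le\frac k{\sqrt\varepsilon\,q}\lesssim\varepsilon.\tag{7}$$
Define
$$g(x)=\ell(x)+\int_{\ell(x)}^{u(x)}\pi_t(x)\,dt=\int_0^\infty\operatorname{clip}\big(\pi_t(x);\mathbf 1[\ell(x)>t],\mathbf 1[u(x)>t]\big)\,dt.$$
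The second form shows that $g$ is non-increasing. By (6), it is within $O(\varepsilon)$ of $\operatorname{clip}(\mu;\ell,u)$ in $L_1$. With (2) and (7), this gives $\mathbb E\|g-f\|_1\lesssim\varepsilon$.

Replace $\pi_t$ by $\hat\pi_t$ in the first form to obtain $\hat g$. Then $\mathbb E[\hat g\mid a]=g$, and $|\hat g-a|\le\zeta a$ pointwise, where $\zeta=3\varepsilon^{1/4}\le1/4$.

**Normalizing.** Take four copies $\hat g_1,\dots,\hat g_4$, independent given $a$. Put $d_i=1-\int\hat g_i$, so that $|d_i|\le\zeta$, and let
$$G=\frac{\hat g_1+d_1\hat g_2+d_1d_2\hat g_3+d_1d_2d_3\hat g_4}{1+\zeta^4}.$$
Then $G\ge0$ and $\int G=(1-d_1d_2d_3d_4)/(1+\zeta^4)\le1$. Draw a point with sub-probability density $G$ and round it. With the remaining probability, output 1.

Writing $d=1-\int g$, we have $|d|\le\min\{\zeta,\|g-f\|_1\}$ and
$$\mathbb E[G\mid a]=\frac{1+d+d^2+d^3}{1+81\varepsilon}\,g.$$
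So $\mathbb EG$ is non-increasing and within $O(\varepsilon)$ of $f$. The output law is thus monotone and $O(\varepsilon)$-close to $D$. ∎

## 7 Lower bounds

Assume $n\ge\varepsilon^{-3}$. Both proofs use the following *ladder*, with parameters $h\in[\varepsilon,1/20]$ and $k\le(\ln n)/(15h)$. Take consecutive integer intervals $A_1,B_1,\dots,A_k,B_k$, starting at 1, with
$$|A_i|=|B_i|,\qquad|A_1|=\lceil1/h\rceil,\qquad|A_{i+1}|=\lceil(1+4h)|A_i|\rceil.$$
Since $|A_{i+1}|\le(1+5h)|A_i|$, their total length is at most $h^{-2}e^{5hk}\le n$. All our inputs are supported on the ladder and are uniform within each interval.

### 7.1 Cumulative Dual access

**Theorem 7.1.** Let $\varepsilon\le\varepsilon_1\le10^{-4}$, with $n\ge\varepsilon^{-3}$. In the Cumulative Dual model, every $(\varepsilon,\varepsilon_1)$-corrector with $m$ outputs and failure probability $1/3$ has expected complexity $\Omega(\min\{m,\ m^{1/3}\log^{2/3}n,\ (\log n)/\varepsilon_1\})$.

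*Proof.* Let $k$ be $c$ times this minimum, rounded down, and let $h=200(\sqrt{k/m}+\varepsilon_1)$. For a small constant $c$, these are valid ladder parameters. If $k=0$, it suffices to note that the output laws on a point mass and on the uniform distribution are $\Omega(1)$ apart. The algorithm must then make a query with probability $\Omega(1)$.

Otherwise choose uniform bits $b_1,\dots,b_k$, and set $D(A_i)=(1+hb_i)/(2k)$ and $D(B_i)=(1-hb_i)/(2k)$. This distribution is monotone. Every pair has mass $1/k$, so each oracle call can be answered by revealing one bit, leaving the unrevealed bits uniform. If the algorithm makes $Q$ calls, any guess of $b$ from its outputs has at least $(k-\mathbb EQ)/2$ expected errors.

Guess $b_i=1$ when the fraction of outputs in $A_i$ exceeds $(1+h/2)/(2k)$. A wrong guess means that this fraction differs from $D(A_i)$ by at least $h/(4k)$. For $m$ independent draws from a distribution $\varepsilon_1$-close to $D$, these differences have expected sum at most $\sqrt{k/m}+2\varepsilon_1\le h/100$. Allowing for failure, the expected number of errors is at most $k/25+k/3<2k/5$. Hence $\mathbb EQ\ge k/5$. ∎

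### 7.2 Sampling access

**Theorem 7.2.** Fix $C\ge1$, let $\varepsilon$ be small enough in terms of $C$, and let $n\ge\varepsilon^{-3}$. Suppose an algorithm with sampling access outputs one point, whose law $\tilde D$ satisfies
$$d_{TV}(\tilde D,D)\le C\varepsilon\quad\text{and}\quad d_{TV}(\tilde D,\mathcal M)\le\varepsilon/50$$
whenever $d_{TV}(D,\mathcal M)\le\varepsilon$. Then its expected complexity is $\Omega_C(\log n/\varepsilon^2)$, and its worst-case complexity is $\Omega_C\big(\log n/(\varepsilon^3\log(1/\varepsilon))\big)$.

This covers correctors with failure probability at most $\varepsilon/50$. Some such restriction is necessary, since forwarding an input sample has failure probability at most $\varepsilon$.

The idea is that a corrector must keep downward steps and remove upward ones, so its response to a step has a kink. Runs that use few samples can only contribute a smooth response. In the proof, implicit constants may depend on $C$, and $o(\cdot)$ refers to $\varepsilon\to0$.

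*Proof.* **The input.** Put $K=2250C$, $h=K\varepsilon$, $\beta=1/(4K)$ and $k=\lfloor(\ln n)/(15h)\rfloor$. Let $\pi$ be the probability measure with the following parts:

- an atom of mass $(1-2\beta)/4\ge1/5$ at each point of $\mathcal X=\{0,-1,-2,-3\}$;
- an atom of mass $\beta$ at 1;
- mass $\beta$ with density proportional to $(1+|x|)^{-4}$ on $(-1/h,\infty)$.

Draw $X_1,\dots,X_k$ independently from $\pi$. Give $A_i$ weight $1/(2k)$ and $B_i$ weight $(1+hX_i)/(2k)$. Divide by the total weight $Z$ to obtain $D$.

The variable $V=\frac h{2k}\sum_{X_i\notin\mathcal X}|X_i|$ has mean at most $h\beta=\varepsilon/4$ and variance $O(h^2/k)$. So the event $\mathcal G=\{V\le\varepsilon/2\}$ fails with probability $O(1/k)=o(\varepsilon)$. Replacing each $X_i\notin\mathcal X$ by 0 gives monotone weights. On $\mathcal G$, we therefore have $|Z-1|\le2h$ and $d_{TV}(D,\mathcal M)\le V/Z\le\varepsilon$.

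**The response has a kink.** Define
$$\phi(x)=2\sum_i\mathbb E\big[\tilde D(B_i)-\tilde D(A_i)\mid X_i=x\big].$$
Outside $\mathcal G$ the algorithm need not halt, and $\tilde D$ may be a sub-probability measure. By Jensen's inequality,
$$\int|\phi(x)-hx|\,d\pi\le2\,\mathbb E\sum_i\Big|\tilde D(B_i)-\tilde D(A_i)-\frac{hX_i}{2k}\Big|\le5C\varepsilon.$$
Indeed, $\mathcal G$ contributes at most $4C\varepsilon+O(h^2)$, and its complement contributes $o(\varepsilon)$ by Cauchy–Schwarz. Hence $|\phi(x)-hx|\le25C\varepsilon$ on $\mathcal X$, and $\int|\phi|\,d\pi\le4h$.

On $\mathcal G$ we also have $\sum_i(\tilde D(B_i)-\tilde D(A_i))_+\le\varepsilon/25$. Thus $\beta\phi(1)\le2\varepsilon/25+o(\varepsilon)$, and so $\phi(1)\le h/3$.

The fourth difference $\nu_0=\delta_1-4\delta_0+6\delta_{-1}-4\delta_{-2}+\delta_{-3}$ annihilates linear functions. Therefore
$$\int\phi\,d\nu_0\le-2h/3+15\cdot25C\varepsilon=-h/2.$$

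We next remove the low frequencies of $\nu_0$. Fix a real Schwartz function $\rho$ whose Fourier transform is 1 on $[-1,1]$, and let $\rho_T(x)=\rho(x/T)/T$. Since $\nu_0*\rho_T$ is a fourth difference of $\rho_T$, for $T\ge1$ we have
$$|\nu_0*\rho_T(x)|\lesssim T^{-5}(1+|x|/T)^{-4}\le T^{-1}(1+|x|)^{-4}.$$
Choose $T=T(C)$ so large that, on $(-1/h,\infty)$, the left side is at most $1/16$ of the density of the continuous part of $\pi$. Let $\nu$ be the restriction of $\nu_0-\nu_0*\rho_T$ to $|x|\le1/(4h)$. Then $|\nu|\lesssim\pi$, and
$$\Big|\int\phi\,d\nu\Big|\ge h/4.\tag{8}$$

**Short runs are smooth.** We use the following estimate, proved in Appendix A.

**Lemma 7.3.** There is $c=c(C)>0$ such that, for all $\lambda\ge1/h$ and integers $N\ge0$, the function $P(x)=\Pr[\mathrm{Poi}(\lambda(1+hx))=N]$ satisfies
$$\Big|\int P\,d\nu\Big|\lesssim\big(e^{-c/(\lambda h^2)}+h^2\big)\int P\,d\pi.$$

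Let the samples arrive at the times of a Poisson process of rate $2kZ$. Let $Q$ be the number of samples used, and $\tau$ the arrival time of the last one.

By time $\lambda$, the number of samples in $B_i$ is $\mathrm{Poi}(\lambda(1+hX_i))$. Given this count, the history up to time $\lambda$ is independent of $X_i$. So if $E$ is an event determined by that history and the algorithm's coins, then $x\mapsto\Pr[E\mid X_i=x]$ is a nonnegative combination of the functions $P$. It therefore obeys Lemma 7.3, and its integral against $\pi$ is $\Pr[E]$.

Partition the halting runs according to the interval containing the output and the least $\lambda\in\{1/h,2/h,4/h,\dots\}$ with $\tau\le\lambda$. Applying the lemma to each part and using (8) gives
$$h\lesssim h^2+\mathbb E\,e^{-c/(2\tau h^2)}.$$
Since $\Pr[\mathcal G^c]=o(h)$, some input satisfying the promise has
$$\mathbb E\,e^{-c/(2\tau h^2)}\gtrsim h.\tag{9}$$

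**Conclusion.** Using $e^{-1/x}\le x$ in (9) gives $\mathbb E\tau\gtrsim1/h$. So $\mathbb EQ=2kZ\,\mathbb E\tau\gtrsim k/h$, which is the first bound.

Suppose next that $Q\le q$ always, and put $q'=\max\{q,k\}$. Then $\tau\le2q'/k$, except with probability $e^{-\Omega(k)}=o(h)$. Now (9) gives $q'\gtrsim k/(h^2\log(1/h))$. This exceeds $k$, so $q=q'$, and the second bound follows. ∎

## A Omitted proofs

*Proof of Lemma 6.3.* Let $T_\kappa$ be the Chebyshev polynomial of degree $\kappa$. Define a polynomial $\psi$ of degree $4\kappa-3$ by
$$\psi(0)=0,\qquad\psi(1)=1,\qquad\psi'(v)\propto\Big(\frac{T_\kappa(2v-1)}{2v-1}\Big)^4.$$
Since $|T_\kappa(z)|=|\sin(\kappa\arcsin z)|$ on $[-1,1]$, the normalizing integral is $\Omega(\kappa^3)$. So $\psi$ is increasing, $\psi(1-v)=1-\psi(v)$, and
$$\psi(v)\lesssim v\,\big(\kappa(1/2-v)\big)^{-3}\qquad\text{for }0\le v<1/2.$$
Put $v=\Pr[\mathrm{Bin}(s,P)>s\tau]$ and $\chi(P,\tau)=\psi(v)$. Let $\sigma^2=P(1-P)/s$ and $d=|\tau-P|$. There is no error if $\sigma=0$. Otherwise we split the integral into three ranges.

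- For $d\ge2\sigma$, Chebyshev's inequality gives $|v-\mathbf 1[P>\tau]|\le\sigma^2/d^2\le1/4$. The error is $O(\kappa^{-3}\sigma^2/d^2)$.
- For $10/s\le d<2\sigma$, the Berry–Esseen theorem, whose error here is at most $1/(s\sigma)$, puts $v$ on the correct side of $1/2$ by at least $d/(10\sigma)$. The error is $O(\min\{1,(\kappa d/\sigma)^{-3}\})$.
- The range $d<10/s$ has length $O(1/s)$.

Integrating gives $O(\sigma/\kappa+1/s)$, which proves the first part.

Write $\psi(v)=\sum_ic_iv^i$. The Chebyshev recurrence gives $\sum_i|c_i|\le2^{O(\kappa)}$. Disjoint groups of $s$ draws yield independent Bernoulli$(v)$ bits $b_1,b_2,\dots$, and $\hat\chi=\sum_ic_ib_1\cdots b_i$ is unbiased. This proves the second part for $\kappa\ge3$. For $\kappa=1$ we have $\hat\chi=b_1$, so $|\hat\chi|+|1-\hat\chi|=1$. ∎

*Proof of Lemma 7.3.* For $\lambda\ge h^{-2}$, the claim follows from $|\nu|\lesssim\pi$. Otherwise put $\Lambda=1/(\lambda h^2)\in[1,1/h]$ and $z=|N-\lambda|/\sqrt\lambda$. Extend $P$ by zero to $x\le-1/h$. As a function of $v=\lambda(1+hx)$, it is the Gamma density with mean and variance $N+1$. We prove three estimates.

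**(a)** At least $3/4$ of the Gamma mass lies in $|v-N-1|\le2\sqrt{N+1}$, where $|x|\lesssim\sqrt\Lambda(1+z)$. Since $dx=\sqrt{\Lambda/\lambda}\,dv$, the continuous part of $\pi$ gives
$$\int P\,d\pi\gtrsim\lambda^{-1/2}\Lambda^{-3/2}(1+z)^{-4}.$$

**(b)** On the support of $\nu$, we have $v\in[3\lambda/4,5\lambda/4]$ and $|v-\lambda|/\sqrt\lambda\le|x|$. Stirling's formula gives
$$P(x)\lesssim\lambda^{-1/2}\big(1+|N-v|/\sqrt\lambda\big)^{-8}\le\lambda^{-1/2}(1+z)^{-8}(1+|x|)^8.$$
The eighth moment of $|\nu|$ is bounded, so $|\int P\,d\nu|\lesssim\lambda^{-1/2}(1+z)^{-8}$.

**(c)** We claim that $|\int P\,d\nu|\lesssim\lambda^{-1/2}(e^{-\Omega(\Lambda)}+h^8)$. If $N<\lambda/2$, then $P\le e^{-\Omega(\lambda)}$ on the support of $\nu$, which suffices.

Otherwise replace $\nu$ by the unrestricted measure $\nu_0-\nu_0*\rho_T$. This changes the integral by $O(h^9)=O(\lambda^{-1/2}h^8)$. The Fourier transform of the unrestricted measure is bounded, and vanishes on $|\xi|\le1/T$. Also,
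$$|\hat P(\xi)|=(\lambda h)^{-1}\big(1+\xi^2/(\lambda h)^2\big)^{-(N+1)/2}.$$
With $y_0=1/(T\lambda h)\le1$, Fourier inversion bounds the integral by a constant times
$$\int_{y_0}^\infty(1+y^2)^{-\lambda/4}dy\le e^{-\lambda y_0^2/16}\int_0^\infty(1+y^2)^{-\lambda/8}dy\lesssim\lambda^{-1/2}e^{-\Lambda/(16T^2)}.$$

Take the geometric mean of (b) and (c), and divide by (a). The ratio is $O(\Lambda^{3/2}(e^{-\Omega(\Lambda)}+h^4))$. Since $\Lambda\le1/h$, this is $O(e^{-c\Lambda}+h^2)$. ∎
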